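\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{\sf Gr}}
\newcommand{\GL}{{\sf GL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Representations by partitions and by subgroups]{A matroid that is
representable by partitions\\ but not by subgroups of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partition representation of a matroid is a family of partitions of a
finite set in which every basis gives a Cartesian decomposition. If a
transitive group preserves the partitions, then they can be replaced by
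subgroups, and the bases become Cartesian systems. We construct a matroid
which has partition representations, but none that is preserved by a
transitive group. In fact the number of orbits of the automorphism group
grows with the order of the representation. It follows that some ideal
access structure has no ideal group-characterisable secret sharing scheme.
This answers a question of Kaboli, Khazaei and Parviz.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the symmetry of families of Cartesian
decompositions. Consider a matroid with finite ground set $E$ and rank
function $\rk$, and let $q\geq2$ be an integer. A {\em partition
representation of order $q$} consists of a set $\Omega$ of size
$q^{\rk(E)}$ and partitions $\Gamma_e$ of $\Omega$, for $e\in E$, with the
following property: for each $A\subseteq E$, the common refinement
$\Gamma_A$ of the $\Gamma_e$ with $e\in A$ has $q^{\rk(A)}$ blocks, all of
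the same size; see~\cite{matus}. These objects are also known as almost
affine codes~\cite{sa}, and they describe the ideal secret sharing
schemes~\cite{bd}.

Finite groups are the main source of examples. A {\em group representation
of order $q$} consists of a finite group $G$ and subgroups $G_e$ such that
$$
\Bigl|G:\bigcap_{e\in A}G_e\Bigr|=q^{\rk(A)}\quad\mbox{for all}\quad
A\subseteq E.
$$
The cosets of the $G_e$ then give a partition representation. If $G$ is
elementary abelian, then the representation is said to be {\em multilinear}.
Our aim is to decide whether every matroid with a partition representation
has a group representation.

Kaboli, Khazaei and Parviz~\cite{kkp} posed this problem in the language of
secret sharing: does every ideal access structure admit an ideal
group-characterisable scheme? They proposed it as a weaker form of the
corresponding question on multilinear schemes, which goes back to Simonis
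and Ashikhmin~\cite{sa}. Using Latin squares, they found ideal schemes that
are not equivalent to group-characterisable ones. This leaves open the
possibility that the same access structure has another ideal scheme which
does come from a group. There is some evidence for that possibility.
Partition representations of order $2$ or $3$ exist only for linear
matroids (see~\cite{matus,sa}), and Kalantari and Khazaei~\cite{kk4,kk5}
have recently proved the same for orders $4$ and~$5$. Moreover, by a theorem
of Chan and Yeung~\cite{cy}, every partition representation can be
approximated, in the sense of normalised entropy, by subgroups of finite
groups. We show that the answer is nevertheless negative.

\begin{theorem}\label{main}
Let $d=628$. There is a connected matroid $\M$ of rank $156$ for which the
following hold.
\begin{enumerate}
\item[(a)] For all sufficiently large $m$, the matroid $\M$ has a partition
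representation of order $2^{dm}$.
\item[(b)] Every partition representation of $\M$ has order $2^{dm}$ for
some $m\geq1$. Its underlying set $\Omega$ is the disjoint union of subsets
$\Omega_0,\ldots,\Omega_m$, with $|\Omega_j|=\binom mj2^{-m}|\Omega|$, which
are invariant under every permutation of $\Omega$ that preserves each of the
partitions.
\item[(c)] The matroid $\M$ has no group representation.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{sss}
There is an ideal access structure which has no ideal group-characterisable
secret sharing scheme.
\end{corollary}

In particular $\M$ is not multilinear. However, the usual obstructions to
multilinearity cannot prove part~(c). Subgroups of non-abelian groups may
violate linear rank inequalities~\cite{mth}, and by~\cite{cy} every linear
inequality that holds for the logarithms of subgroup indices holds for all
entropies. We therefore study an arbitrary representation of $\M$ directly,
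and establish four properties.

{\bf [1] (Translation Property)} Most of the partitions are determined by
subgroups of one elementary abelian $2$-group $H$.

{\bf [2] (Coordinate Property)} The group $H$ is a direct power of a space
$X$, and automorphisms induce affine maps of $H$ that act by the same linear
map on all factors.

{\bf [3] (Idempotent Property)} One partition of $H$ is not linear. It
attaches to each point of $H$ an idempotent endomorphism of $X$, which is a
multiplication in a Boolean ring.

{\bf [4] (Orbit Property)} The rank of this endomorphism is preserved by
automorphisms, and takes every value from $0$ to $\dim X$.

The construction resembles one of Praeger and Schneider~\cite{ps}. They
replace invariant Cartesian decompositions by systems of subgroups of a
direct power. These subgroups are assembled from strips of length~$2$ and
subgroups of the factors, in a pattern recorded by a graph, so that
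questions about the whole power reduce to questions about one factor. We use
similar ingredients with an elementary abelian factor, and we make the graph
so large that a basis of $\M$ sees only a small part of it at a time.

Several ideas are borrowed. Mat\'u\v s~\cite{matus} showed how to
recover a group from a partition representation. The encoding of matrices by
subspaces is due to von Staudt, and graphs of strips appear as partial
Dowling geometries in the work of K\"uhne and Yashfe~\cite{ky}. The first
part of our non-linear partition is the carry in addition modulo~$4$, which
also lies behind the non-linear network code in~\cite{dfz}. Helgason's
construction~\cite{helgason} was used for a related purpose by
Csirmaz~\cite{csirmaz}.

Section~\ref{sec2} recalls the background on Cartesian systems and matroids,
and Section~\ref{tools} contains four lemmas of linear algebra. The matroid
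is defined in Section~\ref{defsec}. The four properties are proved in
Section~\ref{repsec}, where we also construct the representations. The
results stated above are deduced in Section~\ref{last}.

Throughout, maps act on the left. Vector spaces are finite and, like tensor
products, are taken over $\F_2$ unless another field is named.

\section{Cartesian systems and matroids}\label{sec2}

A {\em Cartesian decomposition} of a set is a family of proper partitions
such that any choice of one block from each has exactly one common point.
Thus, in a partition representation, the partitions indexed by a basis form
a Cartesian decomposition. An {\em automorphism} of the representation is a
permutation of $\Omega$ that preserves each $\Gamma_e$.

If a transitive group $G$ preserves each partition of a Cartesian
decomposition, then the stabilisers $G_1,\ldots,G_\ell$ of the blocks through
a point $\omega$ satisfy
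$$
\bigcap_iG_i=G_\omega\quad\mbox{and}\quad
G_i\Bigl(\bigcap_{j\neq i}G_j\Bigr)=G\quad\mbox{for all }i.
$$
Such subgroups form a {\em Cartesian system}, and they determine the
decomposition; see~\cite{bps} and~\cite[Section~2]{ps}. We need this
correspondence for all bases at once.

\begin{proposition}\label{corr}
A matroid has a group representation of order $q$ if and only if it has a
partition representation of order $q$ with a transitive group of
automorphisms.
\end{proposition}
\begin{proof}
Given a group representation, write $G_A=\bigcap_{e\in A}G_e$. Let
$\Omega=G/G_E$, and let $\Gamma_e$ consist of the fibres of
$G/G_E\rightarrow G/G_e$. The blocks of $\Gamma_A$ are the fibres of
$G/G_E\rightarrow G/G_A$, and $G$ acts transitively by automorphisms.
Conversely, let $G$ be a transitive group of automorphisms, fix
$\omega\in\Omega$, and let $G_e$ be the stabiliser of the block of
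$\Gamma_e$ through $\omega$. Then $G_A$ is the stabiliser of a block of
$\Gamma_A$, and so it has index $q^{\rk(A)}$.
\end{proof}

A {\em polymatroid} on a finite set $\I$ is a monotone submodular function
$\rho$ on the subsets of $\I$ with $\rho(\emptyset)=0$. For the next two
results see~\cite{helgason} and~\cite[Chapter~11]{oxley}.

\begin{theorem}[Helgason]\label{helg}
Let $\rho$ be an integer-valued polymatroid on $\I$. Choose disjoint sets
$E_i$ of size $\rho(\{i\})$, and set $E_T=\bigcup_{i\in T}E_i$. Then
$$
\rk(A)=\min_{T\subseteq\I}\bigl(\rho(T)+|A\setminus E_T|\bigr)
$$
is the rank function of a matroid on $E_\I$, and $\rk(E_T)=\rho(T)$ for all
$T$. A set $A$ is independent if and only if $|A\cap E_T|\leq\rho(T)$ for
all $T$.
\end{theorem}

\begin{theorem}[Rado]\label{rado}
Suppose that, in a finite family of subspaces of a vector space, any $n$
members span a space of dimension at least $n$, for every $n$. Then one
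vector can be chosen from each member so that the chosen vectors are linearly
independent.
\end{theorem}

\section{Toolbox}\label{tools}

Let $K$ and $V$ be spaces with bases $\kappa_1,\ldots,\kappa_k$ and
$v_1,\ldots,v_d$, where $k\geq3$ and $d\geq2$. Set
$V_j=\langle v_1,\ldots,v_j\rangle$, and let $e_{s,t}$ be the matrix unit
that sends $v_t$ to $v_s$. For $I\subseteq\{1,\ldots,d-1\}$, let $P_I$ be the
algebra of endomorphisms of $V$ that preserve $V_j$ for all $j\notin I$. Thus
$P_\emptyset$ consists of the upper triangular matrices, and $P_i=P_{\{i\}}$
is spanned by these and $e_{i+1,i}$.

For $A\leq K$ we write $[A]=A\otimes V$. A linear map between powers of $V$
is viewed as a matrix whose {\em entries} are endomorphisms of $V$. A
{\em frame} is a pair $(i,g)$ with $1\leq i<d$ and $g\in\GL_k(P_i)$. Its
{\em index} is $i$, and its {\em members} are the subspaces $g[A]$ of
$K\otimes V$, for $A\leq K$. Let $\LL$ be the set of all members of frames.

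Suppose that $A$ and $A'$ are spanned by disjoint sets of basis vectors of
$K$, and that $\theta:[A]\rightarrow[A']$ has entries in $P_i$. We extend
$\theta$ by zero on the remaining $[\langle\kappa_s\rangle]$. Then the graph
$\gr\theta=(1+\theta)[A]$ is a member of the frame $(i,1+\theta)$. So is
$[C]$, whenever $C\leq A'$ or $C\geq A'$.

\begin{lemma}\label{coord}
Let $H$ be an elementary abelian $2$-group of order $q^k$, where $q\geq2$.
Suppose that a subgroup $L^\sharp\leq H$ is given for each $L\in\LL$, and that
$$
|(g[A])^\sharp\cap(g[A'])^\sharp|=q^{\dim(A\cap A')}
$$
for all frames $(i,g)$ and all $A,A'\leq K$. Then $H$ can be identified with
$K\otimes V\otimes X$, for some space $X\neq0$, so that the following hold.
\begin{enumerate}
\item[(a)] $[A]^\sharp=[A]\otimes X$ for all $A\leq K$.
\item[(b)] $(\gr\theta)^\sharp=(\gr\theta)\otimes X$ for every map $\theta$
as above whose entries are upper triangular.
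\item[(c)] An automorphism of $H$ that preserves every $L^\sharp$ has the
form $1\otimes1\otimes\gamma$ with $\gamma\in\GL(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparing orders, we see that on the members of any one frame the map
$\sharp$ preserves inclusions and intersections, and hence also sums.

Apply this first to the frame $(1,1)$. The group $H$ is the direct sum of
the $[\langle\kappa_s\rangle]^\sharp$, and, for $s\neq1$, the subgroup
$[\langle\kappa_1+\kappa_s\rangle]^\sharp$ is the graph of an isomorphism
between the first summand and the $s$-th. These isomorphisms identify $H$
with $K\otimes Y$, where $|Y|=q$. The subspaces $A$ with
$[A]^\sharp=A\otimes Y$ form a lattice that contains all
$\langle\kappa_s\rangle$ and $\langle\kappa_1+\kappa_s\rangle$. Now
\begin{align*}
\langle\kappa_s+\kappa_t\rangle&=\langle\kappa_1+\kappa_s,\kappa_1+\kappa_t
\rangle\cap\langle\kappa_s,\kappa_t\rangle,\\
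\langle\alpha+\kappa_s+\kappa_t\rangle&=\langle\alpha+\kappa_s,\kappa_t
\rangle\cap\langle\alpha+\kappa_t,\kappa_s\rangle,
\end{align*}
where $1,s,t$ are distinct in the first line, and $\alpha,\kappa_s,\kappa_t$
are independent in the second. Hence this lattice contains every subspace
of $K$.

Let $\theta:[A]\rightarrow[A']$ have entries in $P_i$. Then
$(\gr\theta)^\sharp$ is a complement to $A'\otimes Y$ in $(A+A')\otimes Y$,
so it is the graph of a linear map
$\theta^\sharp:A\otimes Y\rightarrow A'\otimes Y$. When
$A=\langle\kappa_s\rangle$, $A'=\langle\kappa_t\rangle$ and $\theta$ has the
single entry $a$, we write $L_{st}(a)$ for $\gr\theta$ and $a^\sharp_{st}$
for $\theta^\sharp$. We have $0^\sharp_{st}=0$ and $1^\sharp_{st}=1$. For
distinct $s,t,u$ and $a,b\in P_i$,
\begin{equation}\label{prod}
\bigl(L_{st}(a)+L_{tu}(b)\bigr)\cap[\langle\kappa_s,\kappa_u\rangle]
=L_{su}(ba).
\end{equation}
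Each of the two operations here takes place in a frame. Indeed, let $g$ and
$g'$ both send $\kappa_t\otimes v$ to $\kappa_t\otimes v+\kappa_u\otimes bv$,
and fix $\kappa_n\otimes v$ for $n\neq s,t$. Let them send
$\kappa_s\otimes v$ to $\kappa_s\otimes v+\kappa_t\otimes av$ and
$\kappa_s\otimes v+\kappa_u\otimes bav$, respectively. The two summands
in~\eqref{prod} are members of $(i,g)$, while their sum and
$[\langle\kappa_s,\kappa_u\rangle]$ are members of $(i,g')$. Therefore
$(ba)^\sharp_{su}=b^\sharp_{tu}a^\sharp_{st}$. Taking $a=1$ or $b=1$ shows
that $a^\sharp=a^\sharp_{st}$ is independent of $s$ and $t$, and so
$(ba)^\sharp=b^\sharp a^\sharp$.

Return to a general $\theta$. Let $a$ be its entry from $\kappa_s\in A$ to
$\kappa_t\in A'$, and let $C$ be spanned by the basis vectors of $A'$ other
than $\kappa_t$. Then
$$
\bigl(\gr\theta\cap[\langle\kappa_s\rangle+A']\bigr)+[C]=L_{st}(a)+[C].
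$$
Each side is formed within a frame, so the corresponding entry of
$\theta^\sharp$ is $a^\sharp$. Next take $A=\langle\kappa_1\rangle$ and
$A'=\langle\kappa_2,\kappa_3\rangle$. The graphs of the maps with entries
$(a,b)$ and $(a+b,0)$ have the same sum with
$[\langle\kappa_2+\kappa_3\rangle]$, and hence
$(a+b)^\sharp=a^\sharp+b^\sharp$.

Thus $a\mapsto a^\sharp$ is a unital ring homomorphism on each $P_i$. The
$e_{s,s}^\sharp$ are orthogonal idempotents with sum $1$. Further,
$e_{s,s+1}^\sharp$ maps $e_{s+1,s+1}^\sharp Y$ isomorphically onto
$e_{s,s}^\sharp Y$, with inverse $e_{s+1,s}^\sharp$. We use these
isomorphisms to write $Y=V\otimes X$, and then $a^\sharp=a\otimes1$ for all
upper triangular $a$. This proves (a) and~(b).

An automorphism as in (c) preserves each $A\otimes Y$, so it has the form
$1\otimes\lambda$. It preserves each $L_{12}(a)^\sharp$, so $\lambda$ commutes
with all $e_{s,s}\otimes1$ and $e_{s,s+1}\otimes1$. Hence
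$\lambda=1\otimes\gamma$.
\end{proof}

The next lemma allows us to recognise a bijection from its action on
quotients.

\begin{lemma}\label{quot}
Let $Y=Y_0\geq\cdots\geq Y_n=0$ be spaces, and let $\lambda\in\GL(Y)$
preserve each $Y_s$. Let $\varphi:Y\rightarrow Y$ be a map such that, for
$s<n$, if $y+y'\in Y_s$ then $\varphi(y)+\varphi(y')\in Y_{s+1}$. Then
$\lambda+\varphi$ is a bijection.
\end{lemma}
\begin{proof}
Suppose that $y$ and $y'$ have the same image. If $y+y'\in Y_s$ with $s<n$,
then $\lambda(y+y')=\varphi(y)+\varphi(y')\in Y_{s+1}$, and so
$y+y'\in Y_{s+1}$. By induction $y=y'$.
\end{proof}

The last two lemmas will produce a Boolean ring.

\begin{lemma}\label{feq}
Let $\varepsilon$ be an endomorphism of a space $Y$, and let
$f_1,f_2,f_3:Y^3\rightarrow Y$ be maps such that
$$
\sum_{i=1}^3\xi_i\bigl(f_i(x+\xi t)+f_i(x)\bigr)=\xi_1\xi_2\xi_3\,
\varepsilon t
$$
for all $x\in Y^3$, $t\in Y$ and $\xi\in\F_2^3$. Then
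$f_3(x)=b(x_1,x_2)+\ell(x_1,x_2)$, where $\ell$ is affine, $b$ is symmetric
and bilinear, and $b(t,t)=\varepsilon t$.
\end{lemma}
\begin{proof}
The vectors $\xi$ of weight $1$ show that $f_i$ does not depend on $x_i$. For
$\xi=(1,1,0)$ we then obtain
$$
f_1(x_2+t,x_3)+f_1(x_2,x_3)=f_2(x_1+t,x_3)+f_2(x_1,x_3).
$$
Hence both sides depend only on $x_3$ and $t$. By symmetry, each $f_i$ is
affine in each of its two arguments. So, for $\{i,j,n\}=\{1,2,3\}$ with
$j<n$, we may write
$$
f_i(x)=b_i(x_j,x_n)+\ell_{ij}x_j+\ell_{in}x_n+f_i(0),
$$
with $b_i$ bilinear and $\ell_{ij},\ell_{in}$ linear. The three vectors of
weight $2$ give $\ell_{ij}=\ell_{ji}$ for all $i\neq j$, and
$$
b_1(t,x_3)=b_2(t,x_3),\quad b_2(x_1,t)=b_3(x_1,t),\quad
b_1(x_2,t)=b_3(t,x_2).
$$
Thus the $b_i$ are equal to one symmetric map $b$. Finally take
$\xi=(1,1,1)$ and $x=0$. The linear terms cancel in pairs, leaving
$b(t,t)=\varepsilon t$.
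\end{proof}

\begin{lemma}\label{boole}
Let $X$ be a space of dimension $m$ with a commutative bilinear product such
that $\alpha\alpha=\alpha$ for all $\alpha\in X$. Let $R_\alpha$ denote
multiplication by $\alpha$. Suppose that $a$ is an endomorphism of $X$ such
that $a+R_\alpha$ is idempotent for every $\alpha$. Then $X$ is isomorphic to
the ring $\F_2^m$, and $a=R_\beta$ for some $\beta\in X$.
\end{lemma}
\begin{proof}
We have $a^2=a$, and so
\begin{equation}\label{idem}
R_\alpha^2+aR_\alpha+R_\alpha a=R_\alpha\quad\mbox{for all}\quad\alpha\in X.
\end{equation}
Adding these equations for $\alpha$, $\beta$ and $\alpha+\beta$ gives
$R_\alpha R_\beta=R_\beta R_\alpha$. Therefore
$(\alpha\beta)\gamma=\gamma(\alpha\beta)=\alpha(\gamma\beta)
=\alpha(\beta\gamma)$. So $X$ is a finite Boolean ring, and is isomorphic to
$\F_2^m$. Now $R_\alpha^2=R_\alpha$, and~\eqref{idem} shows that $a$ commutes
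with each $R_\alpha$. Hence $a=R_{a(1)}$.
\end{proof}

\section{A matroid built from strips}\label{defsec}

From now on we use the notation of Section~\ref{tools} with
$$
k=52,\qquad r=3k=156,\qquad h=2r+2,\qquad d=2h=628.
$$
If $x=\sum_sv_s\otimes\alpha_s$ lies in $V\otimes X$, for some space $X$,
then we write $x^{(s)}=\alpha_s$.

In this section $F$ is a field of order $2^m$, and we set $V_F=V\otimes F$,
$q=|V_F|$ and $W=K\otimes V_F$. We fix an $\F_2$-basis of $F$ and let $\circ$
be the coordinatewise product in this basis. It is commutative, associative
and $\F_2$-bilinear, and $\alpha\circ\alpha=\alpha$. Each $L\in\LL$ gives a
partition of $W$ into the cosets of $L\otimes F$.

\subsection{A non-linear partition}\label{coresec}
Divide the basis of $K$ into thirteen sets of size~$4$, so that
$$
K=U\oplus O\oplus D\quad\mbox{with}\quad D=D_1\oplus\cdots\oplus D_{11}.
$$
The coordinates belonging to $U$ are denoted $x_1,x_2,x_3,w$, and those
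belonging to $O$ are denoted $y_1,y_2,y_3,z$. Define
$\Phi:W\rightarrow O\otimes V_F$ to be the map with coordinates
\begin{equation}\label{phi}
y_i=v_{h+1}\otimes\bigl(x_j^{(d)}\circ x_n^{(d)}\bigr)\quad\mbox{and}\quad
z=v_1\otimes\bigl(x_1^{(d)}\circ w^{(h)}\bigr),
\end{equation}
where $\{i,j,n\}=\{1,2,3\}$. Let $p_O$ be the component of $p\in W$ in
$O\otimes V_F$, and let $\Sigma$ be the partition of $W$ into the fibres of
$p\mapsto p_O+\Phi(p)$.

For $j=1,\ldots,11$, let $\Theta_j$ be the set of vectors in $[U\oplus O]$
that satisfy row $j$ of Table~\ref{tests} for some $t\in V$. Rows $1$--$7$
correspond to the seven non-zero vectors $\xi\in\F_2^3$.

\begin{table}[ht]
$$
\begin{array}{|c|c|c|c|}
\hline
j&(x_1,x_2,x_3)&w&\mbox{equation}\\
\hline
1\mbox{--}7&(\xi_1t,\xi_2t,\xi_3t)&0&
\xi_1y_1+\xi_2y_2+\xi_3y_3=\xi_1\xi_2\xi_3\,e_{h+1,d}\,t\\
\hline
8&(0,0,0)&t&y_3=0\\
\hline
9&(0,t,0)&0&z=0\\
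\hline
10&(0,t,0)&e_{h,d}\,t&z=e_{1,h+1}\,y_3\\
\hline
11&(0,t,0)&e_{h,h+1}\,y_3&z=e_{1,h+1}\,y_3\\
\hline
\end{array}
$$
\caption{The subspaces $\Theta_j$}\label{tests}
\end{table}

In each row, solve the equation for one of $y_1,y_2,y_3,z$ that has
coefficient~$1$, and use $t$ and the other three as parameters. This gives an
injective map $\theta_j:[D_j]\rightarrow[U\oplus O]$ with image $\Theta_j$
and with upper triangular entries. If the matrix units in the table are
replaced by zero, then $\theta_j$ becomes $\theta_j^0\otimes1$, where
$\theta_j^0:D_j\rightarrow U\oplus O$ is injective and its image meets $U$ in
a line. Set $C_j=\gr\theta_j$, and let $C_j^0\leq K$ be the graph of
$\theta_j^0$.

The {\em core} consists of the partition $\Sigma$ together with the
{\em members}
$$
0,\quad[O],\quad[D],\quad C_1,\ \ldots,\ C_{11},
$$
all of which lie in $\LL$. We give it index $1$. A {\em chart} is either a
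frame or the core. Each object in a chart has a {\em shadow}, which is a
subspace of $K$. In a frame $(i,g)$ the shadow of $g[A]$ is $A$. In the core
the shadows of $0$, $[O]$, $[D]$, $C_j$ and $\Sigma$ are $0$, $O$, $D$,
$C_j^0$ and $U\oplus D$, respectively.

\begin{lemma}\label{chart}
Take any set of partitions of $W$ that come from one chart, and let $n$ be
the dimension of the intersection of their shadows. Then every block of their
common refinement has size $q^n$.
\end{lemma}
\begin{proof}
This is clear for a frame. In the core, two distinct members meet trivially,
and so do their shadows. Hence we need only consider $\Sigma$ together with
at most one non-zero member. A block of $\Sigma$ is a union of cosets of
$D\otimes V_F$, and meets each coset of $O\otimes V_F$ exactly once. This
leaves the members $C_j$, for which $n=1$.

Given $p\in W$, we must show that exactly $q$ vectors
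$\delta\in\Theta_j\otimes F$ satisfy $\delta_O=\Phi(p+\delta)+\Phi(p)$. The
parameter $t$ determines the $x$-coordinates of such a vector, then its
$y$-coordinates by~\eqref{phi}, then $w$, and finally $z$. It remains to
check that, for each $t\in V_F$, the vector so obtained satisfies the
equation in the table. Put $\tau=t^{(d)}$, and let $\alpha_i$ be the value of
$x_i^{(d)}$ at $p$. In rows $1$--$7$ the $y_1$-coordinate of $\delta$ is
$$
v_{h+1}\otimes(\xi_2\,\tau\circ\alpha_3+\xi_3\,\tau\circ\alpha_2
+\xi_2\xi_3\,\tau),
$$
and similarly for $y_2$ and $y_3$. In $\sum\xi_iy_i$ each term involving an
$\alpha_i$ occurs twice, so the sum is $\xi_1\xi_2\xi_3\,v_{h+1}\otimes\tau$,
as required. Rows $8$ and $9$ are immediate. In rows $10$ and $11$ we have
$y_3=v_{h+1}\otimes(\alpha_1\circ\tau)$, while $z$ is
$v_1\otimes(\alpha_1\circ\tau)$ and
$v_1\otimes(\alpha_1\circ\alpha_1\circ\tau)$, respectively. Both are equal to
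$e_{1,h+1}y_3$.
\end{proof}

\subsection{The graph}\label{graphsec}
Define a graph $\Lambda_0$ as follows. Start with one vertex for each chart.
For each pair of distinct charts and each common member $L$, join the two
charts by a new path of length $r+1$, called an {\em $L$-path}. Since $0$
belongs to every chart, $\Lambda_0$ is connected. The frames $(i,g)$ and
$(i,g(g_0\otimes1))$, for $g_0\in\GL(K)$, have the same members. Hence each
$L\in\LL$ lies in at least two charts. So the union of the $L$-paths is
connected, and contains every chart of which $L$ is a member.

The graph $\Lambda$ has vertices $(y,t)$, where $y$ is a vertex of
$\Lambda_0$ and $0\leq t\leq r+1$, and one further vertex $o$. Distinct
vertices $(y,t)$ and $(y',t')$ are adjacent if $|t-t'|\leq1$ and $y,y'$ are
equal or adjacent. The vertex $o$ is adjacent to every $(y,r+1)$. We identify
$\Lambda_0$ with the layer $t=0$, and write $c$ for the vertex of the core.
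Fix a triangle $\{o,o',o''\}$ of $\Lambda$. We say that every vertex
{\em carries} $0$, and that a vertex carries $L\neq0$ if it lies on an
$L$-path of $\Lambda_0$.

Let $M=W^\Lambda$ be the direct power with one factor for each vertex of
$\Lambda$, and write its elements as $(p_v)$. We define an index set $\I$,
and a partition $\Pi_i$ of $M$ for each $i\in\I$. There are four kinds of
index.
\begin{enumerate}
\item[(i)] Each edge $uv$ gives the partition by the value of $p_u+p_v$. Its
blocks are the cosets of the product of the diagonal in the factors $u,v$,
which is a full strip of length~$2$, with all other factors.
\item[(ii)] Each pair $(v,L)$ such that $v$ carries $L$ gives the partition
by the coset $p_v+L\otimes F$. We abbreviate $(v,0)$ to $v$.
\item[(iii)] The index $\Sigma$ gives the partition by the block of $\Sigma$
containing $p_c$.
\item[(iv)] The index $*$ gives the partition by the value of
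$p_o+p_{o'}+p_{o''}$.
\end{enumerate}
The {\em support} of an index is the set of vertices named in its definition.
For $T\subseteq\I$, let $q^{\sigma(T)}$ be the number of blocks of the common
refinement of the $\Pi_i$ with $i\in T$.

We attach to each vertex $v$ a set $I(v)\subseteq\{1,\ldots,d-1\}$. If $y$ is
a chart, then $I(y,t)$ consists of its index. If $y$ is interior to a path,
then $I(y,t)$ consists of the indices of the two ends. Set
$I(o)=\emptyset$. For $i\in\I$, let $I(i)$ be the union of the $I(v)$ over
the support of $i$. Then $|I(i)|\leq2$.

Suppose that $T\subseteq\I$ contains at most $r$ edges. The {\em components}
of $T$ are the classes of the finest partition of the vertex set of $\Lambda$
in which the support of each $i\in T$ lies in one class. Let $Z$ be a
component that meets $\Lambda_0$. It cannot reach the layer $r+1$. Its
projection to $\Lambda_0$ is connected by at most $r$ edges, and so contains
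at most one chart. Let $\beta_Z$ be this chart if it exists. Otherwise the
projection is interior to one path, and we let $\beta_Z$ be either end of
that path. In both cases,
\begin{equation}\label{local}
\begin{array}{l}
\mbox{for each $v\in Z$, the subspaces carried by $v$ are members of
$\beta_Z$,}\\
\mbox{and the index of $\beta_Z$ lies in $I(v)$.}
\end{array}
\end{equation}
If $c\in Z$, then $\beta_Z$ is the core.

For $i\in T$ we now define a subspace $A_i\leq K^\Lambda$. For an edge $uv$
it is given by $a_u=a_v$, and for $*$ by $a_o+a_{o'}+a_{o''}=0$. For $(v,0)$
it is given by $a_v=0$. Any other index is supported on one vertex $v$, in a
component $Z$ that meets $\Lambda_0$, and we require $a_v$ to lie in the
corresponding shadow in $\beta_Z$.

\begin{lemma}\label{shadow}
If $T$ contains at most $r$ edges, then, for all $T'\subseteq T$, the number
$\sigma(T')$ is the codimension of $\bigcap_{i\in T'}A_i$ in $K^\Lambda$.
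\end{lemma}
\begin{proof}
A block of the common refinement is a Cartesian product over the components
$Z'$ of $T'$, and so is $\bigcap_{i\in T'}A_i$. We show that the $Z'$-factor
of the block has size $q^n$, where $n$ is the dimension of the $Z'$-factor of
the intersection.

If $Z'$ misses $\Lambda_0$, then each $\Pi_i$ with $i\in T'$ supported in
$Z'$ is the coset partition of $A_i\otimes V_F$, and the claim is clear.
Otherwise $Z'$ is connected by edges of $T'$. These edges force any two
points of a block to differ by the same element of $W$ at all vertices of
$Z'$. The remaining indices restrict this element by partitions from one
chart. At most one of them, namely $\Sigma$, is not invariant under
translations. Hence the claim follows from Lemma~\ref{chart}.
\end{proof}

Define $\rho(T)=\min\{r,\sigma(T)\}$ for $T\subseteq\I$.

\begin{proposition}\label{poly}
The function $\rho$ is an integer-valued polymatroid, and does not depend on
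$F$. The matroid $\M$ obtained from it by Theorem~$\ref{helg}$ is connected
and has rank $r$.
\end{proposition}
\begin{proof}
Clearly $\rho$ is monotone and $\rho(\emptyset)=0$. Among any four edges of
$\Lambda$ there are three that form a forest, and on these $\sigma$ takes the
value $3k=r$. So $\rho(T)=r$ unless $T$ has at most three edges. By
Lemma~\ref{shadow}, $\rho$ is integer-valued and independent of $F$. For
submodularity it suffices to prove that
$$
\rho(T\cup\{i\})+\rho(T\cup\{i'\})\geq\rho(T)+\rho(T\cup\{i,i'\}).
$$
This is trivial if $\rho(T)=r$. Otherwise $T\cup\{i,i'\}$ has at most five
edges. By Lemma~\ref{shadow}, $\sigma$ is a polymatroid on this set, and hence
so is its truncation $\rho$.

The matroid has rank $\rho(\I)=r$, and has no loops. Let $e,e'$ be distinct
elements. If they are parallel, then they form a circuit. If not, choose three
vertices $u,v,v'$ outside the supports of their indices, and add to $e,e'$ any
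$r-1$ elements of $E_u\cup E_v\cup E_{v'}$. As $\sigma$ is additive on sets of
indices with disjoint supports, every proper subset of the resulting set is
independent. This set has size $r+1$, so it is a circuit. Thus $\M$ is
connected.
\end{proof}

\section{Partition representations of $\M$}\label{repsec}

In this section we first assume that an arbitrary partition representation of
$\M$, of some order $q$, is given on a set $\Omega$. For $i\in\I$ write
$\Gamma_i=\Gamma_{E_i}$. By Theorem~\ref{helg}, the common refinement of the
$\Gamma_i$ with $i\in T$ has $q^{\rho(T)}$ blocks of equal size. All values of
$\rho$ used below can be read from Lemma~\ref{shadow}. For a vertex $v$, let
$Q_v$ be the set of blocks of $\Gamma_v$, and let $\omega_v\in Q_v$ be the
block containing $\omega\in\Omega$. If the support of $i$ is $\{v\}$, then
$\Gamma_v$ refines $\Gamma_i$, so $\Gamma_i$ may be viewed as a partition of
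$Q_v$. In particular $\Gamma_\Sigma$ gives a partition $\Sigma^\sharp$
of~$Q_c$.

\begin{theorem}\label{structure}
Every partition representation of $\M$ has the properties
{\sf Prop[a]}--{\sf Prop[d]} below.
\end{theorem}

\noindent\textbf{\textsf{Prop[a]} (Translation Property).}
The sets $Q_v$ can all be identified with an elementary abelian $2$-group $H$,
so that $\Gamma_{uv}$ is the partition by the value of $\omega_u+\omega_v$.
For each $L\in\LL$ there is a subgroup $L^\sharp\leq H$ whose cosets form the
partition $\Gamma_{(v,L)}$ of $Q_v$, whenever $v$ carries $L$.

\medskip

\noindent\textbf{\textsf{Prop[b]} (Coordinate Property).}
We have $H=K\otimes V\otimes X$ and $q=2^{dm}$, where $m=\dim X\geq1$, and
$L^\sharp=L\otimes X$ for all members $L$ of the core. Each automorphism of
the representation induces on $Q_c$ an affine map with linear part
$1\otimes1\otimes\gamma$, for some $\gamma\in\GL(X)$.

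\medskip

\noindent\textbf{\textsf{Prop[c]} (Idempotent Property).}
Each block of $\Sigma^\sharp$ is defined by equations $y_i=f_i(x_1,x_2,x_3,w)$
for $i=1,2,3$, and $z=f_4(x_1,x_2,x_3,w)$. For a point $p$ of the block, with
$U$-coordinates $x_1,x_2,x_3,w$, the rule
$$
a_p(\tau)=\bigl(f_3(x_1,x_2+v_d\otimes\tau,x_3,w)+f_3(x_1,x_2,x_3,w)
\bigr)^{(h+1)}
$$
defines an idempotent endomorphism of $X$. There is a product on $X$,
depending on the block and making $X$ isomorphic to the ring $\F_2^m$, such
that, as $p$ runs through the block, $a_p$ runs through the multiplications
$R_\alpha$, each equally often.

\medskip

\noindent\textbf{\textsf{Prop[d]} (Orbit Property).}
For $0\leq j\leq m$, the set $\Omega_j$ of all $\omega\in\Omega$ such that
$a_{\omega_c}$ has rank $j$ is invariant under all automorphisms, and has size
$\binom mj2^{-m}|\Omega|$.

\subsection{Proof of Theorem~\ref{structure}}
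\textbf{\textsf{Prop[a]}}\quad
Let $uv$ be an edge. On $\{u,v,uv\}$ the function $\rho$ takes the value $k$
at singletons and $2k$ at all larger subsets. Hence each block of
$\Gamma_{uv}$ determines a bijection $\omega_u\mapsto\omega_v$ from $Q_u$ to
$Q_v$. The set $H_{uv}$ of these $q^k$ bijections contains exactly one that
sends a given element of $Q_u$ to a given element of $Q_v$. Also
$H_{vu}=H_{uv}^{-1}$.

Let $\{u,v,v'\}$ be a triangle. Then
$$
\rho(\{uv,vv'\})=\rho(\{uv,vv',uv'\})=2k\quad\mbox{and}\quad
\rho(\{u,uv,vv'\})=3k.
$$
So the intersection of any block of $\Gamma_{uv}$ with any block of
$\Gamma_{vv'}$ lies in a block of $\Gamma_{uv'}$, and meets every block of
$\Gamma_u$. Hence $H_{vv'}H_{uv}\subseteq H_{uv'}$. Fix a point of $\Omega$,
and let $\eta_{uv}\in H_{uv}$ come from the block through this point. The same
argument gives $\eta_{vv'}\eta_{uv}=\eta_{uv'}$.

The edges from $(y,t)$ to $(y,t+1)$, together with those through $o$, form a
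spanning tree of $\Lambda$. Identify the $Q_v$ with one set $Q$ so that $\eta$
is the identity on the edges of this tree. For adjacent vertices $y,y'$ of
$\Lambda_0$, consider the triangle $\{o,(y,r+1),(y',r+1)\}$, followed by
$$
\{(y,t),(y',t),(y',t-1)\}\quad\mbox{and}\quad\{(y,t),(y,t-1),(y',t-1)\}
$$
for $t=r+1,\ldots,1$. When each triangle is reached, $\eta$ is known to be the
identity on two of its edges, and so it is the identity on the third. These
triangles cover all edges of $\Lambda$. Thus $1\in H_{uv}$ for every edge.

It follows that the three sets belonging to a triangle coincide and are closed
under composition. Consecutive triangles in the above lists share an edge, and
$\Lambda_0$ is connected, so all $H_{uv}$ are equal to one regular group $H$.
Identify $Q$ with $H$, acting by left multiplication. Then $\Gamma_{uv}$ is
the partition by the value of $\omega_v\omega_u^{-1}$.

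Since $\rho(\{o,o',o''\})=r$, the map
$\omega\mapsto(\omega_o,\omega_{o'},\omega_{o''})$ is a bijection from
$\Omega$ to $H^3$. We have $\rho(\{o,o'o'',*\})=\rho(\{o,o'o''\})$, and the
same holds with the three vertices permuted. So the block of $\Gamma_*$
containing a triple does not change if two entries are multiplied on the right
by the same element of $H$. For $g\in H$, use $g$ on entries $1,2$, then
$g^{-1}$ on entries $2,3$, and then $g$ on entries $1,3$. This multiplies the
first entry by $g^2$ and restores the other two. As $\rho(\{o',o'',*\})=r$, we
obtain $g^2=1$. Hence $H$ is an elementary abelian $2$-group.

Set $0^\sharp=0$. Let $L\neq0$, and let $uv$ be an edge of an $L$-path. Then
$$
\rho(\{uv,(u,L)\})=\rho(\{uv,(v,L)\})=\rho(\{uv,(u,L),(v,L)\}).
$$
Therefore every element of $H_{uv}$ maps the partition $\Gamma_{(u,L)}$ of $Q$
to the partition $\Gamma_{(v,L)}$. So these partitions are equal and
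$H$-invariant, and they consist of the cosets of a subgroup. The union of the
$L$-paths is connected, so this subgroup $L^\sharp$ depends only on $L$.

\textbf{\textsf{Prop[b]}}\quad
Let $v$ be the vertex of a frame $(i,g)$. Then $\rho$ takes the value
$k-\dim(A\cap A')$ on $\{(v,g[A]),(v,g[A'])\}$. So Lemma~\ref{coord} applies,
and its parts (a) and (b) give the first assertion.

An automorphism preserves every $\Gamma_i$. It induces permutations $\pi_v$ of
the $Q_v$, and $\pi_vH\pi_u^{-1}=H$ for each edge $uv$, where $H$ is viewed as
the group of translations. Thus $\pi_v\in H\pi_u$, and $\pi_u$ normalises $H$.
So the $\pi_v$ are affine maps with a common linear part. By considering a
vertex that carries $L$, we see that this linear part preserves $L^\sharp$.
Now apply Lemma~\ref{coord}(c).

\textbf{\textsf{Prop[c]}}\quad
The partition $\Sigma^\sharp$ has $q^4$ blocks of equal size. Since
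$$
\rho(\{\Sigma,(c,[D])\})=\rho(\{(c,[D])\})\quad\mbox{and}\quad
\rho(\{\Sigma,(c,[O])\})=k,
$$
each block is a union of cosets of $[D]\otimes X$, and meets each coset of
$[O]\otimes X$ at most once. By counting, it meets each of the latter exactly
once. So a block $B$ is defined by functions $f_1,\ldots,f_4$ as stated.

Next, $\rho(\{\Sigma,(c,C_j)\})=k-1$. As $C_j^\sharp=C_j\otimes X$, this means
that
\begin{equation}\label{count}
\mbox{for each $p\in B$, exactly $q$ vectors $\delta\in\Theta_j\otimes X$
satisfy $p+\delta\in B$.}
\end{equation}
For $j\leq10$ the parameter $t\in V\otimes X$ determines the $U$-coordinates
of $\delta$, so at most one such $\delta$ belongs to each $t$.
By~\eqref{count} there is exactly one. In other words, the increments of
$f_1,\ldots,f_4$ satisfy the equations in rows $1$--$10$ of
Table~\ref{tests}, at every point and for every $t$.

By row $8$, the function $f_3$ does not depend on $w$. Fix a value of $w$, and
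apply Lemma~\ref{feq} to rows $1$--$7$. We obtain
$$
f_3=b(x_1,x_2)+\ell(x_1,x_2),
$$
where $\ell$ is affine, $b$ is symmetric and bilinear, and
$b(t,t)=e_{h+1,d}\,t$. Define a product on $X$ by
$$
\alpha\beta=b(v_d\otimes\alpha,v_d\otimes\beta)^{(h+1)}.
$$
It is commutative and bilinear, and $\alpha\alpha=\alpha$. For $p\in B$ the
map $a_p$ is linear and depends only on the coordinate $x_1$ of $p$. Writing
$a_p=a[x_1]$, we have
\begin{equation}\label{shift}
a[x_1+v_d\otimes\alpha]=a[x_1]+R_\alpha.
\end{equation}

By row $9$, the function $f_4$ does not depend on $x_2$. Fix $x_1$ and $x_3$,
put $a=a[x_1]$, and let $\zeta(w)$ be the value of $f_4^{(1)}$. Row $10$, with
$t=v_d\otimes\tau$, gives
\begin{equation}\label{z1}
\zeta(w+v_h\otimes\tau)+\zeta(w)=a(\tau)\quad\mbox{for all }w
\mbox{ and }\tau.
\end{equation}
Now consider row $11$. As $f_3$ depends only on $x_1$ and $x_2$, the parameter
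$t$ determines the $y_3$-coordinate of a vector $\delta$ in~\eqref{count}, and
hence also its $w$-coordinate. So here too there is exactly one $\delta$ for
each $t$. Taking $t=v_d\otimes\tau$, we find that
\begin{equation}\label{z2}
\zeta(w+v_h\otimes a(\tau))+\zeta(w)=a(\tau).
\end{equation}
Comparing~\eqref{z1} and~\eqref{z2} gives $a^2=a$.

This holds for every $x_1$. By~\eqref{shift} and Lemma~\ref{boole}, $X$ is
isomorphic to the ring $\F_2^m$, and each $a[x_1]$ is a multiplication.
By~\eqref{shift} again, if $x_1^{(d)}$ varies and the other $x_1^{(s)}$ are
fixed, then $a[x_1]$ runs once through all multiplications.

\textbf{\textsf{Prop[d]}}\quad
Let an automorphism induce the map $\pi$ on $Q_c$. By {\sf Prop[b]}, $\pi$ is
affine with linear part $1\otimes1\otimes\gamma$, and it permutes the blocks
of $\Sigma^\sharp$. Suppose that $p$ and $p'$ lie in one block, and that their
$U$-coordinates differ only in $x_2$, by $v_d\otimes\tau$. Then $\pi p$ and
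$\pi p'$ lie in one block, and their $U$-coordinates differ only in $x_2$, by
$v_d\otimes\gamma\tau$. Comparing the coordinates $y_3^{(h+1)}$, we obtain
$a_{\pi p}(\gamma\tau)=\gamma a_p(\tau)$. So $a_{\pi p}$ and $a_p$ have the
same rank, and each $\Omega_j$ is invariant.

In the ring $\F_2^m$, exactly $\binom mj$ multiplications have rank $j$. The
blocks of $\Gamma_c$ have equal size, so the formula for $|\Omega_j|$ follows
from {\sf Prop[c]}.\hfill$\Box$

\subsection{A converse of Theorem~\ref{structure}}\label{converse}
We now show that all but finitely many of the orders allowed by
{\sf Prop[b]} occur. The algebras $P_i$ together preserve no proper non-zero
subspace of $V$. A single basis of $\M$, however, involves only a few of them,
and this will enable us to use Lemma~\ref{quot}.

\begin{theorem}\label{exist}
If $m$ is sufficiently large, then $\M$ has a partition representation of
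order $2^{dm}$.
\end{theorem}
\begin{proof}
We return to the notation $F$, $q$, $W$, $M$ of Section~\ref{defsec}, and set
$\Omega=V_F^r$. For $i\neq\Sigma$, let $M_i$ be the subgroup of $M$ whose
cosets form $\Pi_i$. Let $M_\Sigma$ be the subgroup given by
$p_c\in(U\oplus D)\otimes V_F$. We shall choose $F$-linear maps of two kinds.
\begin{enumerate}
\item[(i)] For each vertex $v$, a map $\iota_v:\Omega\rightarrow W$ with
entries in $P_{I(v)}\otimes F$. Together these define
$\iota:\Omega\rightarrow M$.
\item[(ii)] For each $i\in\I$ and $e\in E_i$, a map $\mu_e:M\rightarrow V_F$
with entries in $P_{I(i)}\otimes F$ that vanishes on $M_i$. It then depends
only on the factors in the support of $i$.
\end{enumerate}
The possible choices form the $F$-points of a vector space defined over
$\F_2$ and independent of $F$. For a basis $A$ of $\M$, let
$$
\lambda_A:\Omega\rightarrow V_F^A,\qquad
\omega\mapsto(\mu_e\iota\omega)_{e\in A}.
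$$
We identify $V_F^A$ with $\Omega$ by ordering $A$. The determinant of
$\lambda_A$ over $F$ is a polynomial in the choices, with coefficients in
$\F_2$.

First we prove that this polynomial is not zero. The set
$T=\{i\ |\ A\cap E_i\neq\emptyset\}$ has at most $r$ elements, so the
subspaces $A_i$ of Lemma~\ref{shadow} are defined for $i\in T$. For
$T'\subseteq T$, the annihilators of the $A_i$ with $i\in T'$ span a space of
dimension $\sigma(T')\geq|A\cap E_{T'}|$. By Theorem~\ref{rado}, there are
independent linear forms $\alpha_e$ on $K^\Lambda$, for $e\in A$, such that
$\alpha_e$ vanishes on $A_i$ when $e\in E_i$. Choose a linear map
$\nu=(\nu_v):\F_2^r\rightarrow K^\Lambda$ such that $(\alpha_e\nu)_{e\in A}$
is the identity.

For a component $Z$ of $T$, set $g_Z=g$ if $Z$ meets $\Lambda_0$ and $\beta_Z$
is a frame $(i,g)$. Otherwise set $g_Z=1$. For $v\in Z$, and for $e\in A$
whose index is supported in $Z$, put
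$$
\iota_v=g_Z(\nu_v\otimes1)\quad\mbox{and}\quad
\mu_e=(\alpha_e\otimes1)g_Z^{-1},
$$
where $g_Z^{-1}$ is applied to each factor belonging to $Z$. We make one
exception. If $\beta_Z$ is the core and the index of $e$ is $(v,C_j)$, then we
take
$$
\mu_e=(\alpha_e\otimes1)n_j,\quad\mbox{where}\quad
n_j=1+\theta_j+\theta_j^0\otimes1
$$
is applied to the factor $v$. Note that $n_j$ maps $C_j$ onto $[C_j^0]$. For
$e\notin A$ take $\mu_e=0$. These choices satisfy (i) and (ii),
by~\eqref{local} and the definition of the shadows. The entries of $n_j-1$ are
strictly upper triangular, and hence so are the entries of $\lambda_A-1$. Thus
$\det\lambda_A=1$ for this choice.

The product of these polynomials, over all bases $A$, is therefore non-zero.
If $|F|$ exceeds its degree, then we may choose the maps in (i) and (ii) so
that all $\lambda_A$ are invertible. Fix such a choice. For
$e\notin E_\Sigma$ define $\psi_e=\mu_e\iota$. For $e\in E_\Sigma$, view
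$\mu_e$ as a map on the factor $c$, and define
$$
\psi_e(\omega)=\mu_e\bigl(\iota_c\omega+\Phi(\iota_c\omega)\bigr).
$$
For every $i$ and every $e\in E_i$, the value $\psi_e(\omega)$ depends only on
the block of $\Pi_i$ that contains $\iota\omega$. Let $\Gamma_e$ be the
partition of $\Omega$ into the fibres of $\psi_e$, and write
$\psi_A=(\psi_e)_{e\in A}$.

Next we prove that $\psi_A$ is a bijection for every basis $A$, so that $A$
gives a Cartesian decomposition. This is clear if $A$ misses $E_\Sigma$, so
suppose that $\Sigma\in T$, with $T$ as above. The union of the $I(i)$, for
$i\in T$, has at most $2r$ elements. Since $h-1=d-1-h=2r+1$, there are $j$ and
$j'$ outside this union with
$$
1\leq j'<h\quad\mbox{and}\quad h+1\leq j<d.
$$
The entries of all maps occurring in $\lambda_A$ preserve $V_j\otimes F$ and
$V_{j'}\otimes F$. By~\eqref{phi}, the map $\Phi$ has the following three
properties, where congruences are taken in each coordinate. It vanishes modulo
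$V_j\otimes F$. Its value modulo $V_{j'}\otimes F$ depends only on its
argument modulo $V_j\otimes F$. Its exact value depends only on its argument
modulo $V_{j'}\otimes F$. Hence Lemma~\ref{quot} applies to $\lambda_A$ and
$\varphi=\psi_A-\lambda_A$, with the series
$$
\Omega\ \geq\ (V_j\otimes F)^r\ \geq\ (V_{j'}\otimes F)^r\ \geq\ 0.
$$
So $\psi_A$ is a bijection.

Finally, let $A$ be any subset of the ground set, and let $A_0$ be a maximal
independent subset of $A$. As $A_0$ lies in a basis, $\Gamma_{A_0}$ has
$q^{\rk(A)}$ blocks of equal size. Choose $T\subseteq\I$ such that
$\rk(A)=\rho(T)+|A\setminus E_T|$. The map $\psi_{A\cap E_T}$ takes at most
$q^{\sigma(T)}$ values, and also at most $|\Omega|=q^r$ values. Hence
$\Gamma_A$ has at most $q^{\rho(T)+|A\setminus E_T|}=q^{\rk(A)}$ blocks. Since
it refines $\Gamma_{A_0}$, the two partitions are equal. Thus the $\Gamma_e$
form a partition representation of order $q=2^{dm}$.
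\end{proof}

\section{Group representations and secret sharing}\label{last}

\begin{proof}[Proof of Theorem~$\ref{main}$]
The matroid $\M$ is connected and has rank $156$, by Proposition~\ref{poly}.
Part~(a) is Theorem~\ref{exist}, and part~(b) follows from
Theorem~\ref{structure}. The sets $\Omega_0$ and $\Omega_1$ are non-empty, so
no partition representation of $\M$ has a transitive group of automorphisms.
Part~(c) now follows from Proposition~\ref{corr}.
\end{proof}

Let $E$ be the ground set of $\M$, and fix $e_0\in E$. The {\em port} of $\M$
at $e_0$ is the access structure
$$
\mathcal A=\{A\subseteq E\setminus\{e_0\}\ |\ \rk(A\cup\{e_0\})=\rk(A)\}.
$$
A {\em secret sharing scheme} for $\mathcal A$ is a family $(S_e)_{e\in E}$ of
random variables on a finite probability space, with $S_{e_0}$ non-constant,
such that $(S_e)_{e\in A}$ determines $S_{e_0}$ if $A\in\mathcal A$, and is
independent of $S_{e_0}$ for all other $A\subseteq E\setminus\{e_0\}$. It is
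{\em ideal} if all $S_e$ have the same entropy. It is
{\em group-characterisable} if, up to a relabelling of values, $S_e=gG_e$,
where the $G_e$ are subgroups of a finite group $G$ and $g$ is uniformly
distributed in $G$.

We use the theorem of Brickell and Davenport~\cite{bd}, in the form due to
Blakley and Kabatianskii; see~\cite[Section~3]{csirmaz} for a proof. It states
that, in an ideal scheme for a port of a connected matroid, the entropy of
$(S_e)_{e\in A}$ is $\rk(A)$ times the entropy of $S_{e_0}$, for every
$A\subseteq E$.

\begin{proof}[Proof of Corollary~$\ref{sss}$]
Take a partition representation of $\M$, and let $S_e$ be the block of
$\Gamma_e$ containing a uniformly chosen point. This is an ideal scheme for
$\mathcal A$. In a group-characterisable scheme, the entropy of
$(S_e)_{e\in A}$ is $\log|G:\bigcap_{e\in A}G_e|$. If such a scheme for
$\mathcal A$ were ideal, then the $G_e$ would form a group representation of
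$\M$, of order $|G:G_{e_0}|$. This contradicts Theorem~\ref{main}(c).
\end{proof}

Theorem~\ref{main} also marks a limit to the correspondence of Chan and Yeung.
Consider the linear conditions $f(A)=\rk(A)f(\{e_0\})$, for $A\subseteq E$, on
a set function $f$. They imply $f(\{e_0\})=0$ whenever
$f(A)=\log|G:\bigcap_{e\in A}G_e|$ for subgroups of a finite group. They do
not imply this for entropies, even if every joint distribution is uniform on
its support. Thus the correspondence does not extend to conditional
inequalities.

The matroid $\M$ is very large, and we have not tried to make it small. Our
argument also does not compare the two smaller classes of matroids considered
in the introduction, and we close with that question.

\medskip

\noindent{\bf Problem.} Does every matroid that has a group representation
have a multilinear representation?

\begin{thebibliography}{KK26b}

\bibitem[BPS04]{bps}
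R.~W. Baddeley, C.~E. Praeger and C.~Schneider.
\newblock Transitive simple subgroups of wreath products in product action.
\newblock {\em J. Austral. Math. Soc.}, 77(1):55--72, 2004.

\bibitem[BD91]{bd}
E.~F. Brickell and D.~M. Davenport.
\newblock On the classification of ideal secret sharing schemes.
\newblock {\em J. Cryptology}, 4:123--134, 1991.

\bibitem[CY02]{cy}
T.~H. Chan and R.~W. Yeung.
\newblock On a relation between information inequalities and group theory.
\newblock {\em IEEE Trans. Inform. Theory}, 48(7):1992--1995, 2002.

\bibitem[Csi21]{csirmaz}
L.~Csirmaz.
\newblock Secret sharing and duality.
\newblock {\em J. Math. Cryptol.}, 15:157--173, 2021.

\bibitem[DFZ05]{dfz}
R.~Dougherty, C.~Freiling and K.~Zeger.
\newblock Insufficiency of linear coding in network information flow.
\newblock {\em IEEE Trans. Inform. Theory}, 51(8):2745--2759, 2005.

\bibitem[Hel74]{helgason}
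T.~Helgason.
\newblock Aspects of the theory of hypermatroids.
\newblock In {\em Hypergraph Seminar}, Lecture Notes in Math. 411, pages
191--213. Springer, 1974.

\bibitem[KKP20]{kkp}
R.~Kaboli, S.~Khazaei and M.~Parviz.
\newblock On ideal and weakly-ideal access structures.
\newblock Cryptology ePrint Archive, Paper 2020/483.

\bibitem[KK26a]{kk4}
M.~H. Kalantari and S.~Khazaei.
\newblock Four-entropic matroids are quaternary.
\newblock arXiv:2608.20553, 2026.

\bibitem[KK26b]{kk5}
M.~H. Kalantari and S.~Khazaei.
\newblock Five-entropic matroids are quinary.
\newblock arXiv:2611.11970, 2026.

\bibitem[KY22]{ky}
L.~K\"uhne and G.~Yashfe.
\newblock On entropic and almost multilinear representability of matroids.
\newblock arXiv:2206.03465, 2022.

\bibitem[MTH17]{mth}
W.~Mao, M.~Thill and B.~Hassibi.
\newblock On Ingleton-violating finite groups.
\newblock {\em IEEE Trans. Inform. Theory}, 63(1):183--200, 2017.

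\bibitem[Mat99]{matus}
F.~Mat\'u\v s.
\newblock Matroid representations by partitions.
\newblock {\em Discrete Math.}, 203:169--194, 1999.

\bibitem[Oxl11]{oxley}
J.~Oxley.
\newblock {\em Matroid theory}, second edition.
\newblock Oxford University Press, 2011.

\bibitem[PS07]{ps}
C.~E. Praeger and C.~Schneider.
\newblock Three types of inclusions of innately transitive permutation groups
into wreath products in product action.
\newblock {\em Israel J. Math.}, 158:65--104, 2007.

\bibitem[SA98]{sa}
J.~Simonis and A.~Ashikhmin.
\newblock Almost affine codes.
\newblock {\em Des. Codes Cryptogr.}, 14:179--197, 1998.

\end{thebibliography}
\end{document}
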